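\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Li}{\operatorname{Li}}
\title{On the number of primes having a prescribed primitive root in an arithmetic progression of large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it 2020 Mathematics Subject Classification}. 11A07, 11N13, 11R45.}}

\begin{abstract}
\noindent
Under the Generalized Riemann Hypothesis (GRH), Lenstra and Moree determined the density of the primes $p\equiv a \pmod f$ for which a rational number $g$ is a primitive root. The resulting asymptotic formula for the number of such $p\le x$ is known only when $f=x^{o(1)}$. We show, under GRH, that an error term of the size known for one $g$ bounds the sum of the errors over a large multiplicatively independent set of $g$. Hence, in every single progression with $f\le x^{1/4-\epsilon}$, the formula is correct to within $\eta\Li(x)/\varphi(f)$ for all but $O_\epsilon(1/\eta)$ primes $g\le \exp(x^{\epsilon/2})$. We also prove an analogue of Linnik's theorem with exponent $10+\epsilon$ and at most one exceptional prime $g$.
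\end{abstract}

\section{Introduction}
Let $G$ consist of all non-zero rationals other than $-1$ and the squares. We call its elements {\it bases}. Given $g\in G$ and coprime integers $1\le a\le f$, write ${\cal P}_{a,f,g}$ for the set of primes $p\equiv a\pmod f$ having $g$ as a primitive root, and $\pi_g(x;f,a)$ for its counting function. (The letters $p,q,\ell$ are reserved for primes.) Artin conjectured that ${\cal P}_{1,1,g}$ has positive density, and Hooley \cite{H} deduced this from GRH, by which we mean the Riemann hypothesis for Dedekind zeta functions. Lenstra \cite{L} extended the result to progressions, obtaining the density as an infinite series, and Moree \cite{M,M2} summed the series. A second evaluation is given in \cite{LMS}.

\begin{Thm}\label{LM} {\rm \cite{L,M}. (GRH).}
Let $g\in G$ be an $h$-th power, with $h$ maximal, and let $\mathbb Q(\sqrt g)$ have discriminant $\Delta$. Set $b=\Delta/(f,\Delta)$ and, for odd $b$, set $\gamma=(-1)^{(b-1)/2}(f,\Delta)$. For fixed $a,f,g$,
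$$\pi_g(x;f,a)=\delta(a,f,g)\frac{x}{\log x}+O\Big(\frac{x\log\log x}{\log^2x}\Big),$$
where
$$\delta(a,f,g)=\frac{A(a,f,h)}{\varphi(f)}\left(1+\Big(\frac{\gamma}{a}\Big)
\frac{\mu(2|b|)}{\prod_{p\mid b,\,p\mid h}(p-2)\prod_{p\mid b,\,p\nmid h}(p^2-p-1)}\right).$$
The second term in the bracket is omitted for even $b$. We have $A(a,f,h)=0$ if $(a-1,f,h)>1$, and otherwise
$$A(a,f,h)=\prod_{p\mid (a-1,f)}\Big(1-\frac1p\Big)\prod_{p\nmid f,\,p\mid h}\Big(1-\frac1{p-1}\Big)\prod_{p\nmid fh}\Big(1-\frac1{p(p-1)}\Big).$$
\end{Thm}

An unconditional proof that ${\cal P}_{1,1,g}$ is infinite for integral $g$ has recently been announced \cite{O}, and so have proofs of GRH itself (see \cite{ERH}). We do not use these works and keep GRH as a stated hypothesis. Granting \cite{ERH}, everything below is unconditional.

Even under GRH the range of $f$ is a problem. The number of all primes $p\le x$ in the class $a \pmod f$ is then known asymptotically for $f\le x^{1/2-\epsilon}$. Much less is known about
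$$E_g=E_g(x;f,a)=\pi_g(x;f,a)-\delta(a,f,g)\Li(x).$$
The best estimate for an individual progression that we are aware of is due to Zoeteman \cite{Z}. Under GRH and for integral $g$ it reads
\begin{equation}\label{zoet}
E_g\ll \frac{x}{\varphi(f)\log^2x}\,\log|g|\,\max\{\log 2f,\log\log x\}.
\end{equation}
This gives an asymptotic formula only when $f=x^{o(1)}$. There is a parallel restriction on the size of $g$: for $f=1$, Fan and Pollack \cite{FP} obtain the asymptotic formula when $\log|g|=x^{o(1)}$.

We show that an error of this size cannot occur for many independent bases at the same time. The {\it height} of a fraction $u/v$ in lowest terms is $\max\{|u|,|v|\}$. A set of bases is {\it $r$-independent} if each of its subsets with at most $r$ elements is multiplicatively independent. Put
$$\theta_r=\frac{r-1}{4r+2},$$
so that $\theta_2=1/10$, $\theta_3=1/7$, $\theta_4=1/6$ and $\theta_r\to1/4$.

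\begin{Thm}\label{main} {\rm (GRH).}
Let $r\ge2$, $\epsilon>0$, $H\ge3$ and $x\ge x_0(r,\epsilon)$. Let ${\cal G}$ be an $r$-independent set of $N\ge1$ bases of height at most $H$. If $(a,f)=1$ and
$$fN^r\log H\le x^{\theta_r-\epsilon},$$
then
$$\sum_{g\in{\cal G}}\big|\pi_g(x;f,a)-\delta(a,f,g)\Li(x)\big|\ll_{r,\epsilon}\frac{x\log\big(fN\log (xH)\big)}{\varphi(f)\log^2x}.$$
Moreover, the sum is at most $3r\Li(x)/\varphi(f)$.
\end{Thm}

The case $N=1$ contains the asymptotic formula of Theorem \ref{LM}, and it sharpens the dependence on $g$ in (\ref{zoet}). Summing that case over ${\cal G}$ would cost a factor $N$, whereas here $N$ appears only inside the logarithm. This is what allows both $f$ and $\log H$ to be powers of $x$, as the following consequence makes explicit.

\begin{Thm}\label{exc} {\rm (GRH).}
Let $r\ge2$, $\epsilon>0$, $H\ge3$, $0<\eta\le1$ and $x\ge x_1(r,\epsilon)$. Suppose that $(a,f)=1$ and $f\eta^{-r}\log H\le x^{\theta_r-\epsilon}$. Call a base $g$ of height at most $H$ exceptional if
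$$\big|\pi_g(x;f,a)-\delta(a,f,g)\Li(x)\big|>\eta\,\frac{\Li(x)}{\varphi(f)}.$$
\begin{itemize}
\item[i)] An $r$-independent set of exceptional bases has fewer than $3r/\eta$ elements. In particular, fewer than $3r/\eta$ primes are exceptional.
\item[ii)] There is a set ${\cal B}$ of fewer than $3r/\eta$ bases such that every exceptional base has a positive power in a group generated by at most $r-1$ elements of ${\cal B}$.
\end{itemize}
\end{Thm}

Taking $r$ large gives the statement in the abstract. For $r=2$, part i) applies to the set of all integers $g\ge2$ that are not perfect powers. One may also take $\eta$ to be a small negative power of $x$. For comparison with the main term, note that for a prime $g\nmid f$ we have $\varphi(f)\delta(a,f,g)\asymp\varphi(f_1)/f_1$, where $f_1=(a-1,f)$.

The statement one would most like to have is the asymptotic formula for every fixed $g$ and all $f\le x^{1/2-\epsilon}$. We do not prove this. Our exceptional bases may depend on $x$, $a$ and $f$, and we cannot show that a given base is never among them. For $f$ between $x^{1/4}$ and $x^{1/2-\epsilon}$ we obtain the expected upper bound for every base (Lemma \ref{onesided}), but the lower bound only outside a larger exceptional set (Theorem \ref{half}).

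The proof rests on one observation. A base fails to be a primitive root mod $p$ when it is a $q$-th power mod $p$ for some $q\mid p-1$. Hooley's method deals with $q$ below about $\sqrt x/f$ and above about $\sqrt{xf}$, and it counts every pair $(p,q)$ in between as a loss. But such a pair is rarely lost for $r$ independent bases at once, so the loss has to be paid only $r-1$ times in total.

The lemma behind this is due to Matthews \cite{Ma}. The idea of using it to play bases off against each other comes from Gupta and Murty \cite{GM} and Heath-Brown \cite{HB}. It has also been combined with GRH in the higher rank version of Artin's problem, see \cite{PS}. The closest recent work is that of Johnston and Naik \cite{JN}, who treat large $q$ for most $g$ by a larger sieve. For $f=1$ they show under GRH that every integral base with $H\le|g|\le2H$ is a primitive root for some prime up to $(\log |g|)^{3.44}$, with $O((\log H)^{2.44})$ exceptions.

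Theorems \ref{main} and \ref{exc} are proved in Sections \ref{facts}--\ref{proof}. Section \ref{applic} treats the least prime in ${\cal P}_{a,f,g}$ and moduli beyond $x^{1/4}$.

\section{Some facts on Kummer fields and orders}\label{facts}
From now on $x$ is large, $H\ge3$, all bases have height at most $H$, and
$$L=\log(xH),\qquad P=\frac{\Li(x)}{\varphi(f)}.$$
We write $x^{o(1)}$ for a factor that is $O_\lambda(x^\lambda)$ for every $\lambda>0$, uniformly in the progression and the bases. The index of $\langle g\rangle$ in $\mathbb F_p^*$ is denoted by $i_g(p)$. When this symbol is used, it is understood that $p$ divides neither the numerator nor the denominator of $g$. Finally, $\sigma_a$ is the automorphism $\zeta_f\mapsto\zeta_f^a$ of $\mathbb Q(\zeta_f)$.

\begin{lem}\label{cheb} {\rm (GRH).}
Let $g_1,\dots,g_s$ be bases and let $f,k_1,\dots,k_s\le x$. Let $K$ be the splitting field of $\prod_j(X^{k_j}-g_j)$. Put $c=1$ if $\sigma_a$ is trivial on $K\cap\mathbb Q(\zeta_f)$, and $c=0$ otherwise. Then the number of $p\le x$ with $p\equiv a\pmod f$ and $k_j\mid i_{g_j}(p)$ for all $j$ is
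$$\frac{c\,\Li(x)}{[K(\zeta_f):\mathbb Q]}+O_s(\sqrt x\,L).$$
\end{lem}
{\it Proof}. Let $R$ be the product of $f$, the $k_j$, and the absolute values of the numerators and denominators of the $g_j$. Then $\log R\ll_s L$, so the primes dividing $R$ may be ignored. Any other prime $p$ is unramified in $K(\zeta_f)$, and it is counted exactly when its Frobenius is trivial on $K$ and equal to $\sigma_a$ on $\mathbb Q(\zeta_f)$. There are $c$ such automorphisms, and if there is one it is central.

We use two results from Serre \cite[Th\'eor\`eme 4, Proposition 6]{Se} on a Galois number field of degree $n$ and discriminant ${\cal D}$. Under GRH the number of unramified $p\le x$ with Frobenius class $C$ is
$$\frac{|C|}{n}\Li(x)+O\Big(|C|\sqrt x\,\Big(\frac{\log|{\cal D}|}{n}+\log x\Big)\Big),$$
and one has $n^{-1}\log|{\cal D}|\le\log n+\sum_{p\mid{\cal D}}\log p$. Here $n\le f\prod_jk_j^2$ and every ramified prime divides $R$, so $n^{-1}\log|{\cal D}|\ll_s L$. \qed
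\medskip

For $s=1$ let $S_g(k)$ be the number counted in Lemma \ref{cheb} and $\delta_g(k)$ the coefficient of $\Li(x)$. Thus
\begin{equation}\label{Sg}
S_g(k)=\delta_g(k)\Li(x)+O(\sqrt x\,L)\qquad(k\le x).
\end{equation}
The series summed in \cite{M} is
\begin{equation}\label{series}
\delta(a,f,g)=\sum_{k\ge1}\mu(k)\delta_g(k).
\end{equation}
By \cite[Lemma 3]{M}, for squarefree $k$ the degree of $\mathbb Q(\zeta_f,\zeta_k,g^{1/k})$ is either $k\varphi([f,k])/(k,h)$ or half of this. Hence
\begin{equation}\label{deg}
\delta_g(k)\le\frac{2(k,h)}{k\,\varphi([f,k])}.
\end{equation}
For several bases we shall need only the following case.

\begin{lem}\label{kummer}
In Lemma {\rm\ref{cheb}} let the $g_j$ be distinct primes and the $k_j$ squarefree, with least common multiple $k$. Suppose that $k_j$ is odd whenever $g_j\mid fk$. Then $[K(\zeta_f):\mathbb Q]=\varphi([f,k])k_1\cdots k_s$, and $c=1$ if and only if $a\equiv1\pmod{(f,k)}$.
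\end{lem}
{\it Proof}. Put $m=[f,k]$ and let $\ell\mid k$. We claim that the $g_j$ with $\ell\mid k_j$ are independent modulo $\ell$-th powers in $\mathbb Q(\zeta_m)$. If $\ell$ is odd and $u\in\mathbb Q$ is not an $\ell$-th power, then $X^\ell-u$ is irreducible with non-abelian Galois group, so it has no root in $\mathbb Q(\zeta_m)$. If $\ell=2$, the $g_j$ in question are unramified in $\mathbb Q(\zeta_m)$, so a non-empty product of them has valuation $1$ at some prime ideal. This proves the claim.

Kummer theory now gives $[K(\zeta_f):\mathbb Q(\zeta_m)]=k_1\cdots k_s$, and therefore also $[K:\mathbb Q(\zeta_k)]=k_1\cdots k_s$. So $K\cap\mathbb Q(\zeta_f)$ has degree $\varphi(f)\varphi(k)/\varphi(m)=\varphi((f,k))$, and it must equal its subfield $\mathbb Q(\zeta_{(f,k)})$. \qed
\medskip

We include a proof of Matthews' lemma \cite{Ma}, since the dependence on $H$ matters here.

\begin{lem}\label{matt}
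Let $r\ge1$, let $g_1,\dots,g_r$ be multiplicatively independent bases, and let $1\le Z\le x$. The number of $p\le x$ for which some prime $q>Z$ divides all of $i_{g_1}(p),\dots,i_{g_r}(p)$ is $O_r\big((x/Z)^{1+1/r}\log H\big)$.
\end{lem}
{\it Proof}. For such a $p$, all the $g_j$ lie in the group of $q$-th powers in $\mathbb F_p^*$, which has at most $x/Z$ elements. Put $J=\lfloor(x/Z)^{1/r}\rfloor\ge1$. As $(J+1)^r>x/Z$, two of the products $\prod g_j^{n_j}$ with $0\le n_j\le J$ agree mod $p$. So $p$ divides the numerator of $\prod g_j^{n_j}-1$ for some non-zero vector $(n_j)$ with $|n_j|\le J$. This numerator is non-zero and at most $2H^{rJ}$ in absolute value, so it has $O_r(J\log H)$ prime factors. There are $O_r(J^r)$ vectors. \qed

\section{Sieving the index}\label{sieve}
The aim of this section is to reduce the estimation of $E_g$ to the prime factors of $i_g(p)$ near $\sqrt x$. All other errors must be small enough to be summed over many bases.

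\begin{Prop}\label{tail}
Let $C$ be fixed and $n\le x$. Let $\omega\ge0$ be a multiplicative function with $\omega(\ell)\le C/\ell$ for $\ell\mid n$ and $\omega(\ell)\le C/\ell^2$ for $\ell\nmid n$. Then $\sum_{k>z}\mu^2(k)\omega(k)\le x^{o(1)}/z$ for $1\le z\le x$.
\end{Prop}
{\it Proof}. For any $0<\lambda<1$ the sum is at most
$$z^{\lambda-1}\prod_\ell\big(1+\omega(\ell)\ell^{1-\lambda}\big)\ll_{C,\lambda}z^{\lambda-1}\prod_{\ell\mid n}(1+C),$$
and the last product is $x^{o(1)}$. \qed

\begin{lem}\label{trunc}
Let $s$ be fixed and $z\ge1$. In a finite sequence of positive integers not exceeding $x^s$, let $S(k)$ be the number of terms divisible by $k$, and $S^*$ the number of terms with no prime factor up to $z$. Then
$$S^*=\sum_{k\le z}\mu(k)S(k)+O\Big(x^{o(1)}\sideset{}{'}\sum_{z<k\le z^2}S(k)\Big),$$
where the dash restricts $k$ to products of distinct primes up to $z$.
\end{lem}
{\it Proof}. For a term $n$, let $n_0$ be the product of its distinct prime factors up to $z$. If $n_0\le z$, then $\sum_{k\mid n,\,k\le z}\mu(k)$ is $1$ for $n_0=1$ and $0$ otherwise. If $n_0>z$, this sum is bounded by the number of divisors of $n$, which is $x^{o(1)}$. In that case, multiplying the primes of $n_0$ together one at a time gives a divisor $k$ of $n_0$ with $z<k\le z^2$. \qed
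\medskip

Let $T(Z,Y)$ be the number of pairs of primes $(p,q)$ with
$$p\le x,\qquad p\equiv a\pmod f,\qquad Z<q\le Y,\qquad q\mid p-1,$$
and let $M_g(Z,Y)$ be the number of these pairs for which $q\mid i_g(p)$.

\begin{lem}\label{onesided} {\rm (GRH).}
Let $\epsilon>0$, $fL\le x^{1/2-\epsilon}$ and $1\le Z\le x$. Then
$$E_g\le O_\epsilon(x^{-\epsilon/4}P)\quad\text{and}\quad -E_g\le M_g(Z,x)+O_\epsilon\big(x^{-\epsilon/4}P+Z\sqrt x\,L\big).$$
\end{lem}
{\it Proof}. If a prime $\ell$ divides $(a-1,f,h)$, then $\ell\mid i_g(p)$ for all $p\equiv a\pmod f$, and $\pi_g(x;f,a)=\delta(a,f,g)=0$. So assume that $(a-1,f,h)=1$.

Let $k$ be squarefree with $\delta_g(k)\ne0$. Then $a\equiv1\pmod{(f,k)}$, so no prime factor of $k$ divides both $f$ and $h$. By (\ref{deg}),
$$\delta_g(k)\le\frac2{\varphi(f)}\prod_{\ell\mid k,\ \ell\mid fh}\frac1{\ell-1}\prod_{\ell\mid k,\ \ell\nmid fh}\frac1{\ell(\ell-1)}.$$
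Since $2^h\le H$, we have $fh\le x$. Thus Proposition \ref{tail} and (\ref{Sg}) give, for $1\le z,Y\le x$,
\begin{equation}\label{tails}
\sum_{k>z}\mu^2(k)\delta_g(k)\le\frac{x^{o(1)}}{fz},\qquad
\sum_{z<k\le Y}\mu^2(k)S_g(k)\ll\frac{x^{1+o(1)}}{fz}+Y\sqrt x\,L.
\end{equation}
Take $z=x^{\epsilon/3}$ and apply Lemma \ref{trunc} to the numbers $i_g(p)$ with $p\le x$, $p\equiv a\pmod f$. By (\ref{Sg}), (\ref{series}) and (\ref{tails}),
$$S^*-\delta(a,f,g)\Li(x)\ll x^{o(1)}\Big(\frac{x}{fz}+z^2\sqrt x\,L\Big)\ll_\epsilon x^{-\epsilon/4}P.$$
Finally $0\le S^*-\pi_g(x;f,a)\le M_g(z,Z)+M_g(Z,x)$, and $M_g(z,Z)$ is bounded by the second estimate in (\ref{tails}). \qed

\begin{lem}\label{critical} {\rm (GRH).}
Let $1\le N\le x^{1/20}$ and suppose that $U=fNL\log^2x$ is at most $x^{1/4}$. Put $Z=\sqrt x/U$ and $Y=\sqrt{xU}$. Then
$$|E_g|\le M_g(Z,Y)+O\Big(\frac{P}{N\log x}\Big),$$
with an absolute implied constant.
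\end{lem}
{\it Proof}. Apply Lemma \ref{onesided} with $\epsilon=1/4$. Its error terms are acceptable, since $x^{-1/16}\ll1/(N\log x)$ and $Z\sqrt x\,L=x/(fN\log^2x)$. For $p\le x$ at most one prime $q>Y$ divides $p-1$. So Lemma \ref{matt} with $r=1$ gives $M_g(Y,x)\ll(x/Y)^2L=x/(fN\log^2x)$. \qed

\section{Proof of the main result}\label{proof}
{\it Proof of Theorem} \ref{main}. Define $U,Z,Y$ as in Lemma \ref{critical}. We have $N\le x^{\theta_r/r}\le x^{1/20}$, because $r(4r+2)-20(r-1)=2(r-2)(2r-5)\ge0$. Also $L\le2\log x\log H$, so that $U\le x^{\theta_r}<x^{1/4}$ for large $x$. Lemma \ref{critical} therefore gives
\begin{equation}\label{start}
\sum_{g\in{\cal G}}|E_g|\le\sum_{g\in{\cal G}}M_g(Z,Y)+O\Big(\frac P{\log x}\Big).
\end{equation}
Note that $Z>x^{1/4}>f$. In particular, for $p\le x$ at most three primes $q>Z$ divide $p-1$.

For a pair $(p,q)$ counted by $T(Z,Y)$, let $n(p,q)$ be the number of $g\in{\cal G}$ with $q\mid i_g(p)$. Every integer $n\ge0$ satisfies $n\le r-1+\binom nr$. Hence
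$$\sum_{g\in{\cal G}}M_g(Z,Y)=\sum_{(p,q)}n(p,q)\le(r-1)T(Z,Y)+\sum_{(p,q)}\binom{n(p,q)}{r}.$$
The last sum counts, for each $r$-element subset of ${\cal G}$, the pairs $(p,q)$ in which $q$ divides all $r$ indices. These subsets are multiplicatively independent. By Lemma \ref{matt} and the hypothesis of the theorem, the sum is
$$\ll_r N^r(\sqrt x\,U)^{1+1/r}\log H\le\frac1f\,x^{\theta_r-\epsilon+(1/2+\theta_r)(1+1/r)}=\frac{x^{1-\epsilon}}f.$$
Here we used the identity
\begin{equation}\label{theta}
\Big(\frac12+\theta_r\Big)\Big(1+\frac1r\Big)=1-\theta_r.
\end{equation}
Thus (\ref{start}) becomes
\begin{equation}\label{key}
\sum_{g\in{\cal G}}|E_g|\le(r-1)T(Z,Y)+O_{r,\epsilon}\Big(\frac P{\log x}\Big).
\end{equation}

We bound $T(Z,Y)$ in two ways. For $Z<q\le Y$ we have $q\nmid f$, so $p$ lies in one reduced class modulo $qf$, and $qf\le x^{7/8}$. The Brun--Titchmarsh inequality and Mertens' theorem give
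$$T(Z,Y)\ll P\sum_{Z<q\le Y}\frac1q\ll P\,\frac{\log U}{\log x}\ll P\,\frac{\log(fNL)}{\log x}.$$
With (\ref{key}) this proves the first assertion. On the other hand, $T(Z,Y)$ is at most three times the number of primes up to $x$ in the progression, which is $(1+o(1))P$ by (\ref{Sg}) with $k=1$. This proves the second assertion. \qed
\medskip

\noindent{\it Proof of Theorem} \ref{exc}.

\noindent i) Put $N=\lceil3r/\eta\rceil\le4r/\eta$. For large $x$ we have $fN^r\log H\le x^{\theta_r-\epsilon/2}$. An $r$-independent set of $N$ exceptional bases would have $\sum|E_g|>3rP$, contrary to Theorem \ref{main}.

\noindent ii) Let ${\cal B}$ be a maximal $r$-independent set of exceptional bases. An exceptional $g\notin{\cal B}$ satisfies a non-trivial multiplicative relation with at most $r-1$ elements of ${\cal B}$. These elements are independent, so the exponent of $g$ in the relation is not zero. \qed

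\section{Applications}\label{applic}
We first consider the least prime in ${\cal P}_{a,f,g}$. For fixed $g$ and positive density, (\ref{zoet}) bounds it by $(2f)^{O(f_1/\varphi(f_1))}$, where $f_1=(a-1,f)$. This exponent can have order $\log\log f$, so it does not give an analogue of Linnik's theorem. By sieving several indices together we obtain an absolute exponent, at the price of one exceptional base.

\begin{Thm}\label{linnik} {\rm (GRH).}
Let $r\ge2$ and $B>(4r+2)/(r-1)$. Put $t=1$ if $r\le4$ and $t=2$ otherwise. There is a constant $C=C(r,B)$ with the following property. For $(a,f)=1$ and $H\ge3$, every prime $g\le H$ not dividing $f$, with at most $t(r-1)$ exceptions, is a primitive root modulo some odd prime
$$p\equiv a\pmod f,\qquad p\le C(f\log H)^B.$$
\end{Thm}

There is thus at most one exception for $B>10$, at most two for $B>7$, at most three for $B>6$, and a bounded number for any $B>4$. For example, if $(f,6)=1$, then each reduced class mod $f$ contains a prime $p\ll_\epsilon f^{10+\epsilon}$ for which $2$ or $3$ is a primitive root.
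\medskip

\noindent{\it Proof}. Put $s=t(r-1)+1$, and let $g_1,\dots,g_s\le H$ be distinct primes not dividing $f$. It suffices to find a $p$ as in the theorem for one of them.

Fix $\theta$ with $1/B<\theta<\theta_r$ and put $x=C(f\log H)^B$. If $C$ is large, then $x$ is large and $fL\le x^\theta$. Put
$$z=x^\kappa,\qquad D=x^{1/2-\theta}z^{-s-3}.$$
We have $\theta<1/2-1/(t+2)$. By this and (\ref{theta}), we can fix $\kappa>0$ so small that
\begin{equation}\label{param}
D\ge z^2,\qquad D^{t+2}\ge xz,\qquad (x/D)^{1+1/r}\le x^{1-\theta}z^{-s-1}.
\end{equation}
Let $F$ be the least common multiple of $f$, $8$ and those $g_j$ that are at most $z$. Then
\begin{equation}\label{FL}
FL\le8x^\theta z^s,\qquad FLD\le8\sqrt x\,z^{-3}.
\end{equation}
Since no $g_j$ divides $f$, quadratic reciprocity lets us lift $a$ to a reduced class $a'\pmod F$ such that every $g_j\le z$ is a quadratic non-residue of all primes $p\equiv a'\pmod F$.

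Let $d\in(D/2,D]$ be a prime not dividing $Fg_1\cdots g_s$. We apply Lemma \ref{trunc} to the numbers
$$n(p)=\prod_{j=1}^s i_{g_j}(p),\qquad p\le x,\quad p\equiv a'\pmod F,\quad p\equiv1\pmod d.$$
Let $k$ be a product of distinct primes up to $z$, with $k\le z^2$. The indicator of $k\mid n(p)$ is
$$\prod_{\ell\mid k}\Big(1-\prod_j\big(1-{\bf 1}_{\ell\mid i_{g_j}(p)}\big)\Big).$$
For $\ell=2$ we may omit the $j$ with $g_j\le z$, as their indices are odd. Let $s_\ell\le s$ be the number of $j$ retained at $\ell$. Expanding the product gives $x^{o(1)}$ terms, and Lemmas \ref{cheb} and \ref{kummer} apply to each of them with modulus $Fd$. We obtain
$$S(k)=\omega(k)\frac{\Li(x)}{\varphi(Fd)}+O(x^{1/2+o(1)}L),\qquad \omega(k)=\prod_{\ell\mid k}c_\ell\Big(1-\Big(1-\frac1\ell\Big)^{s_\ell}\Big).$$
Here $c_\ell=1/(\ell-1)$ for $\ell\nmid F$, while for $\ell\mid F$ it is $1$ or $0$ according as $\ell\mid a'-1$ or not. Set $\omega(\ell)=0$ for $\ell>z$. Proposition \ref{tail} applies with $n=F$, so by (\ref{FL})
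$$S^*=\frac{\Li(x)}{\varphi(Fd)}\prod_{\ell\le z}(1-\omega(\ell))+O\Big(\frac{x^{1+o(1)}}{Fdz}\Big)\gg\frac{x}{Fd\log^{s+1}x}.$$
In the last step we used $1-\omega(\ell)\ge(1-1/\ell)^s$.

Now sum over the $\gg D/\log x$ choices of $d$. Since $D\ge x^{1/4}$, each $p$ occurs at most four times. So there are $\gg x/(F\log^{s+2}x)$ primes $p\le x$, $p\equiv a'\pmod F$, such that $p-1$ has a prime factor in $(D/2,D]$ and $n(p)$ has no prime factor up to $z$.

From these we discard two sets. The first consists of the $p$ for which $n(p)$ has a prime factor in $(z,D]$. By (\ref{tails}) with modulus $F$, and by (\ref{FL}), it has at most $x^{1+o(1)}/(Fz)$ elements. The second consists of the $p$ for which some $q>D$ divides $r$ of the indices. By Lemma \ref{matt}, (\ref{param}) and (\ref{FL}), it has $O(x/(Fz))$ elements. So some prime $p$ remains.

For this $p$, at most $t$ primes $q>D$ divide $p-1$, since otherwise $p>D^{t+2}/2\ge x$. Each of them divides at most $r-1$ of the indices, and no other prime divides any index. As $s>t(r-1)$, some $i_{g_j}(p)$ equals $1$. \qed
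\medskip

If no exception is allowed, we cannot remove the factor $f_1/\varphi(f_1)$ from the exponent, but we can make the constant explicit. Fan and Pollack \cite{FP} carry out a similar computation for $f=1$ and large $g$.

\begin{Thm}\label{single} {\rm (GRH).}
Let $g$, $h$ and $\Delta$ be as in Theorem {\rm\ref{LM}}. Suppose that $(f,2h\Delta)=(a,f)=1$ and put $f_1=(a-1,f)$. Then the least prime in ${\cal P}_{a,f,g}$ is $O_g(f^{13f_1/\varphi(f_1)})$. For prime $f$ it is $O_g(f^{13})$.
\end{Thm}
{\it Proof}. Put $\rho=\varphi(f_1)/f_1$, so that $\rho\gg1/\log\log 3f$. Let $W$ be $8$ times the product of the odd primes $\ell\nmid f$ with $\ell\le100$ or $\ell\mid h\Delta$. Then $\Delta\mid W$ and $(W,f)=1$.

There is a reduced class $w\pmod W$ with $(\Delta/w)=-1$ and $w\not\equiv1\pmod\ell$ for all odd $\ell\mid W$. For $\Delta=-3$ the first condition follows from the second. Otherwise $\Delta$ is even or has a prime factor $\ell\ge5$, and we can change the sign of $(\Delta/w)$ by altering $w$ mod $8$ or mod $\ell$ within the permitted classes. Put $F=fW$, and let $a'\pmod F$ combine $a$ and $w$. Theorem \ref{LM} gives
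$$\varphi(F)\delta(a',F,g)=\rho\prod_{p\nmid F}\Big(1-\frac1{p(p-1)}\Big)\ge0.99\rho.$$
This settles bounded $f$, so let $f\to\infty$ and put $x=f^{13/\rho}$.

We apply Lemma \ref{critical} to the class $a'\pmod F$ with $N=1$; the quantities $P$ and $T$ now refer to this class. We have $U=x^\theta$ with $\theta=(1+o(1))\rho/13$, and
\begin{equation}\label{lower}
\pi_g(x;F,a')\ge(0.99-o(1))\rho P-T(Z,Y).
\end{equation}
By Iwaniec's form of the Brun--Titchmarsh theorem \cite{I}, a reduced class modulo $m=x^\alpha$ contains at most
$$\Big(\frac8{6-7\alpha}+o(1)\Big)\frac{x}{\varphi(m)\log x}$$
primes up to $x$, uniformly for $0.49\le\alpha\le0.62$. The moduli $qF$ with $Z<q\le Y$ lie in this range, and $F\le x^\theta$. Partial summation gives $T(Z,Y)\le(I(\theta)+o(\rho))P$, where
$$I(\theta)=\int_{1/2-\theta}^{1/2+\theta/2}\frac{8\,du}{u(6-7\theta-7u)}
=\theta\int_{-1}^{1/2}\frac{8\,dv}{(\frac12+\theta v)(\frac52-7\theta(1+v))}.$$
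The last integrand is log-convex in $\theta$, so $I(\theta)/\theta$ is convex. Its limit at $0$ is $9.6$, and its value at $1/13$ is $13\cdot\frac{104}{71}\log\frac{455}{242}<12.1$. Hence $I(\theta)\le12.1\,\theta$ and $T(Z,Y)\le0.94\rho P$ for large $f$, so the right side of (\ref{lower}) is positive. For prime $f$ we have $f_1\in\{1,f\}$, and $f^{13f/(f-1)}\ll f^{13}$. \qed
\medskip

We end with the range $f\le x^{1/2-\epsilon}$, in which Lemma \ref{matt} no longer suffices. In its place we average Dirichlet characters over the bases, as Stephens \cite{St} did for $f=1$.

\begin{Thm}\label{half} {\rm (GRH).}
Let $\epsilon>0$, $x\ge x_2(\epsilon)$, $f\le x^{1/2-\epsilon}$ and $(a,f)=1$. Let $2\le y\le x$ and $x^{-\epsilon/10}\le\eta\le1$. Then
$$\big|\pi_g(x;f,a)-\delta(a,f,g)\Li(x)\big|\le\eta\,\frac{\Li(x)}{\varphi(f)}$$
for all but $O_\epsilon(\eta^{-2}\sqrt y\log x)$ primes $g\le y$.
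\end{Thm}

For fixed $\eta$ this covers almost all primes $g\le y$ as soon as $y\ge(\log x)^{2+\epsilon}$.
\medskip

\noindent{\it Proof}. Take $H=x$ and $Z=x^{\epsilon/4}$. Lemma \ref{onesided}, with $\epsilon/2$ in place of $\epsilon$, gives $|E_g|\le M_g(Z,x)+O_\epsilon(x^{-\epsilon/8}P)$. At most $4/\epsilon$ primes $q>Z$ divide $p-1$, so $T=T(Z,x)\ll_\epsilon P$. Put
$$X(g)=\sum_{(p,q)}\frac1q\sum_{\substack{\chi\bmod p\\ \chi\text{ of order }q}}\chi(g),$$
the outer sum being over the pairs counted by $T$. Orthogonality gives $M_g(Z,x)\le T/Z+X(g)$. So for large $x$ the inequality $|E_g|>\eta P$ forces $X(g)\ge\eta P/2$.

The characters in $X$ are primitive and distinct, and their coefficients lie in $(0,1]$ and have sum at most $T$. Under GRH a non-principal character $\psi$ mod $m$ satisfies $\sum_{\ell\le y}\psi(\ell)\ll\sqrt y\log(my)$, see \cite[Theorem 13.7]{MV}. Applying this to $\chi\overline{\chi'}$ for $\chi\ne\chi'$, we find
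$$\sum_{\substack{g\le y\\ g\text{ prime}}}|X(g)|^2\ll yT+T^2\sqrt y\log x\ll_\epsilon P^2\sqrt y\log x,$$
since $P\ge\sqrt x\ge\sqrt y$. Chebyshev's inequality completes the proof. \qed

\end{document}
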